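\documentclass{amsart}

\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=400pt,heightrounded]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Hopf algebra actions on the continuous factor]{Uniqueness of free actions of amenable Hopf algebras on von Neumann's continuous factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the rank completion of an increasing union of matrix algebras over an arbitrary field. We show that any two free actions of an amenable Hopf algebra on $R$ are cocycle conjugate, and that a finite-dimensional Hopf algebra, semisimple or not, has exactly one outer action on $R$ up to conjugacy. As a consequence, the Drinfeld double arises from the tower of every such action.
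\end{abstract}
\maketitle

\section{Introduction}

De and Kodiyalam \cite{DeKdy2015} showed that a certain inclusion of infinite iterated crossed products of a finite-dimensional Hopf algebra is a crossed product by the Drinfeld double. They were led to this by the asymptotic inclusion of a Kac algebra subfactor, and found that the algebraic statement does not need semisimplicity. In the analytic theory, a computation in one such model applies to all outer actions on the hyperfinite II$_1$ factor, because there is essentially only one. This uniqueness is due to Connes \cite{Cnn1975}, Jones \cite{Jns1980} and Ocneanu \cite{Ocn1985} for cyclic, finite and amenable groups. It follows for finite-dimensional Kac algebras from Popa's classification of subfactors \cite{Ppa1994}, and was proved for amenable discrete Kac algebras by Masuda and Tomatsu \cite{MsdTmt2007}; see also \cite{Tmt2021}. All these results depend on positivity and on semisimple representation categories. We prove a uniqueness theorem that needs neither.

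The place of the hyperfinite II$_1$ factor is taken by von Neumann's continuous factor $R$ over a field $k$, the completion of $\bigcup_n M_{2^n}(k)$ in the rank metric. Call an action of a Hopf algebra $H$ on $R$ free if it satisfies no non-trivial identity $\sum_i a_i(h^i\cdot x)b_i=0$. When $H$ is finite-dimensional or pointed, this is the same as being outer in the sense of \cite{DeKdy2015}. Our main result, Theorem \ref{main}, says that \emph{any two free actions of an amenable Hopf algebra on $R$ are cocycle conjugate}, that free cocycle actions can be untwisted, and that \emph{a finite-dimensional Hopf algebra has exactly one outer action on $R$ up to conjugacy}. The field is arbitrary, and the only standing assumptions on $H$ are that its antipode is bijective and its dimension at most countable.

We get both existence and uniqueness for all finite-dimensional Hopf algebras, for amenable groups in every characteristic, for enveloping algebras of finite-dimensional Lie algebras, for coordinate algebras of affine algebraic groups (reductive or not), and for the generic quantum groups $U_q(\mathfrak g)$ and $\mathcal O_q(G)$. In finite dimensions the unique outer action is the completion of an infinite iterated crossed product, so the theorem of \cite{DeKdy2015} becomes a statement about every outer action. For groups in characteristic zero, uniqueness characterises amenability.

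The uniqueness of $R$ itself is due to von Neumann \cite{Hlp1968}, and was extended by Ara and Claramunt \cite{AraClr2018} and by Jiang \cite{Jng2026}. Its connection with amenability was developed by Elek \cite{Elk2017}. To our knowledge, actions on $R$ had not been classified, even for the group of order two. Our proof has the same outline as the analytic ones: a Rokhlin lemma, followed by Elliott's intertwining argument, here applied to morphisms of crossed products as in \cite{Szb2021}. The main step is the Rokhlin lemma, Theorem \ref{rokhlin}. It gives a single tower whose shape is an arbitrary finite-dimensional subcoalgebra, and its proof uses no integral and no averaging.

\section{The continuous factor}

Algebras, subalgebras and homomorphisms are unital and over a field $k$, on which there is no restriction. A matrix algebra of size $n$ is an algebra isomorphic to $M_n(k)$, and $\rk$ denotes rank divided by size. The union of a strictly increasing chain $A_1\subset A_2\subset\cdots$ of matrix algebras has the metric $\rk(x-y)$. Its completion is an algebra $R$ to which $\rk$ extends, and which up to isomorphism does not depend on the chain \cite{Hlp1968}.

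We call a module \emph{finite} if it is finitely generated and projective. The following facts are standard; see \cite[Chapters 1, 9, 19, 21]{Gdr1991}, \cite[\S\S1--2]{AraClr2018} and, for the centre, \cite[Theorem 2.8]{Gdr1978}.

\begin{enumerate}
\item[(R1)] $R$ is a simple, unit-regular, left and right self-injective algebra with centre $k$. Its only pseudo-rank function is $\rk$, which takes every value in $[0,1]$. Hence homomorphisms from $R$ to algebras with a rank function preserve rank.
\item[(R2)] Finite left or right $R$-modules $X$ are classified by an additive invariant $\rk X\ge0$, with $\rk(xR)=\rk(Rx)=\rk x$. Finitely generated submodules of projective modules are direct summands. In a finite right module, metrised by $\rk((w-w')R)$, the closure of a submodule $Y$ is finite, and its rank is the supremum of the ranks of the finite submodules of $Y$. The same holds on the left.
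\item[(R3)] If $B\subseteq R$ is a matrix subalgebra with commutant $B^c$, then $R=B\otimes B^c$, $B^c\cong R$, and $\rk(bc)=\rk b\cdot\rk c$ for $b\in B$, $c\in B^c$. A finite right ideal that is stable under left multiplication by $B$ is generated by an idempotent of $B^c$. Any finite subset of $R$ can be approximated in a matrix subalgebra containing $B$.
\end{enumerate}

The symbol $\dim$ always refers to dimension over $k$. An $R$-bimodule is called finite if it is finite on both sides. If such a bimodule $X$ has rank $d$ as a left module, uniqueness of the rank function gives $\rk(Xx)=d\rk x$ for $x\in R$, and similarly on the other side.

\begin{lemma}\label{closed}
Every sub-bimodule $Y$ of a finite bimodule $X$ is finite.
\end{lemma}

\begin{proof}
Any $w\in X$ satisfies $w=ew$ for an idempotent $e$ of rank $\rk(Rw)$, and then $\rk(wR)\le\rk(eX)$. By this and symmetry, the left and right metrics on $X$ are equivalent. So the closure $\overline Y$ is a finite bimodule. Let $w_1,\dots,w_n$ generate it on the right and choose $y_i\in Y$ with $\sum_i\rk(R(w_i-y_i))<1$. Some non-zero $e\in R$ kills all the $w_i-y_i$, so $e\overline Y\subseteq Y$. The left annihilator of $\overline Y/Y$ is therefore a non-zero ideal of $R$, and $Y=\overline Y$.
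\end{proof}

\section{Crossed products, outerness and freeness}

Hopf algebras are assumed to have bijective antipode $S$ and finite or countable dimension. We write $\epsilon$ for the counit, $h_1\otimes h_2$ for the coproduct, $z_0\otimes z_1$ for a right coaction and $*$ for convolution. Our reference is \cite{Mnt1993}.

\begin{definition}
An $H$-extension of $R$ is a right $H$-comodule algebra $P$ with coinvariant subalgebra $R$ which has a cleaving map, that is, a colinear convolution invertible map $\lambda:H\to P$. A morphism is a colinear algebra homomorphism; it need not be the identity on $R$.
\end{definition}

These are the crossed products $R\#_\sigma H$ with invertible cocycle \cite[Theorem 7.2.2]{Mnt1993}. Put $h\cdot x=\lambda(h_1)x\lambda^{-1}(h_2)$ for $x\in R$. When $\lambda$ is an algebra map, this is an action and $P=R\rtimes H$. Two actions $\alpha,\beta$ are \emph{conjugate} if an automorphism of $R$ intertwines them, and \emph{cocycle conjugate} if their crossed products are isomorphic $H$-extensions. Explicitly, the latter means that there are an automorphism $\theta$ of $R$ and a convolution invertible map $u:H\to R$ with
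$$
u(1)=1,\qquad u(hg)=u(h_1)\beta_{h_2}(u(g)),\qquad \theta\alpha_h\theta^{-1}(x)=u(h_1)\beta_{h_2}(x)u^{-1}(h_3).
$$

We fix some notation for an $H$-extension $P$. The map $\gamma=\lambda^{-1}\circ S^{-1}$ is colinear, and $h\otimes x\mapsto\gamma(h)x$ is a bijection $H\otimes R\to P$, with inverse $z\mapsto z_2\otimes\lambda(S^{-1}z_1)z_0$. For a finite-dimensional subcoalgebra $V\subseteq H$, the bimodule
$$
P_V=\{z\in P: z_0\otimes z_1\in P\otimes V\}=R\lambda(V)=\gamma(V)R
$$
is thus free of rank $\dim V$ on each side. For $z\in P$ put $|z|=\rk(zR)$, the least rank of an idempotent $e\in R$ with $z=ze$. Then
\begin{equation}\label{norm}
|z+w|\le|z|+|w|,\qquad |wzx|\le|z|,\qquad |zw|\le\dim V\cdot|z|\qquad(w\in P_V,\ x\in R).
\end{equation}
The number $|z|$ lies between the maximum and the sum of the ranks of the coefficients of $z$ in any right basis, so each $P_V$ is complete. Right $R$-linear maps between extensions are contractive for $|\cdot|$, and by (R1) so are morphisms.

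For a finite-dimensional right comodule $E$, let $X(E)$ be the $R$-bimodule of colinear maps $E\to P$. Put $z^\flat=z_0\lambda^{-1}(z_1)\in R$, so that $z=(z_0)^\flat\lambda(z_1)$ for $z\in P$. Composition with $\flat$ is an isomorphism of left modules
\begin{equation}\label{flat}
X(E)\cong\Hom_k(E,R).
\end{equation}
So the functor $X$ is exact and $X(E)$ is free of rank $\dim E$ on the left. Using $\gamma$ one sees that the same holds on the right.

If $E$ is a subcomodule of $P$, let $\iota_E\in X(E)$ be the inclusion and consider the finite right ideal
$$
J(E)=E^\flat R=EP\cap R .
$$
It satisfies $J(E)P=EP$ and $J(xE)=xJ(E)$ for $x\in R$. For any $\xi\in X(E)$, the left annihilators of $\xi$ and $J(\xi(E))$ coincide. Hence
\begin{equation}\label{J}
\rk J(\xi(E))=\rk(R\xi),\qquad\text{and in particular}\qquad \rk J(Ex)\le\dim E\cdot\rk x .
\end{equation}
Note also that $J(Ex)=J(Ex')+J(Ex'')$ whenever $xR=x'R+x''R$.

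\begin{definition}
The extension $P$ is outer if $R'\cap P=k$. It is free if the only tensor $\sum_i a_i\otimes h^i\otimes b_i\in R\otimes H\otimes R$ such that $\sum_i a_i(h^i\cdot x)b_i=0$ for all $x\in R$ is zero. An action is outer or free if its crossed product is.
\end{definition}

Freeness is the absence of linear identities in the sense of Kharchenko \cite{Khr1991}. We use it in the following form, which does not involve $\lambda$.

\begin{lemma}\label{density}
$P$ is free if and only if $X(E)=R\iota_ER$ for every finite-dimensional subcomodule $E\subseteq P$.
\end{lemma}

\begin{proof}
By \eqref{flat}, the left $R$-linear functionals on $X(E)$ correspond bijectively to elements of $E\otimes R$, with $z\otimes b$ giving $\xi\mapsto\xi(z)^\flat b$. The element $\sum_i a_i\lambda(h^i)\otimes b_i$ sends $\iota_Ex$ to $\sum_i a_i(h^i\cdot x)b_i$. So $P$ is free exactly when, for each $E$, no non-zero functional vanishes on $R\iota_ER$. By Lemma \ref{closed}, this submodule is a direct summand.
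\end{proof}

The pointed case of the next proposition is in the spirit of Milinski \cite{Mln1995}. The other case is suggested by the treatment of surjective tensor functors in \cite{EtnOst2004}.

\begin{proposition}\label{outer}
Free extensions are outer. If $H$ is pointed or finite-dimensional, outer extensions are free.
\end{proposition}

\begin{proof}
The commutant $R'\cap P$ is a subcomodule. If $P$ is free, any finite-dimensional subcomodule $E$ of it has $X(E)=R\iota_E$, so $\dim E\le1$.

Now let $P$ be outer. For a finite bimodule $Y$, let $\rk Y$ be its left rank and $\nu(Y)$ the dimension of the space of bimodule maps $Y\to P$. Then $\nu$ is subadditive on short exact sequences and $\nu(R)=1$. For $Y=R\iota_ER$, evaluation at elements of $E$ shows that $\nu(Y)\ge\dim E=\rk X(E)$. It thus suffices to prove $\nu(Y)\le\rk Y$ for sub-bimodules $Y$ of $X(E)$.

If $H$ is pointed, $X(E)$ has a finite filtration whose factors are bimodules $R\lambda(g)$ with $g$ grouplike. As $\lambda(g)$ is a unit normalising $R$, these are simple and have $\nu=\rk=1$. The inequality follows.

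Suppose that $\dim H=d<\infty$. Then $R\subseteq P$ is a Galois extension, hence a Frobenius extension \cite[Theorem 1.7]{KrmTkc1981}. So, as $R$-bimodules, $P\otimes_RP\cong P^d$ and both $R$-duals of $P$ are isomorphic to $P$. Let $\mathcal S$ be the class of subquotients of the bimodules $P^n$. It contains the sub-bimodules of $X(E)$, and its members are finite by Lemma \ref{closed}.

For $Y\in\mathcal S$, the left $R$-linear maps $Y\to P$ form a bimodule of right rank $d\rk Y$, whose central vectors are the bimodule maps. Since $R$ is central simple, central vectors independent over $k$ are independent over $R$. Thus $\nu(Y)\le d\rk Y$. Let $c\le d$ be the supremum of $\nu(Y)/\rk Y$ over non-zero subquotients $Y$ of $P$. The function
$$
\kappa(Y)=c\rk Y-\nu(Y)
$$
is superadditive. Members of $\mathcal S$ are filtered by subquotients of $P$, so $\kappa\ge0$ on $\mathcal S$. Consequently $\kappa$ does not increase on passing to a subquotient.

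Let $Y$ be a non-zero subquotient of $P$. Then $P\otimes_RY$ lies in $\mathcal S$ and has rank $d\rk Y$. The bimodule of left $R$-linear maps $P\to P$ is isomorphic to $P\otimes_RP\cong P^d$, so adjunction gives $\nu(P\otimes_RY)=d\nu(Y)$. Next, the dual $Y^*$ of the right module $Y$ is a subquotient of $P$, and evaluation $Y^*\otimes_RY\to R$ is onto because $R$ is simple. So $R$ is a subquotient of $P\otimes_RY$, and
$$
c-1=\kappa(R)\le\kappa(P\otimes_RY)=d\,\kappa(Y).
$$
As $\rk Y\le d$, the right side can be made arbitrarily small. Hence $c\le1$.
\end{proof}

\section{The Rokhlin lemma}

In this section $P$ is a free $H$-extension of $R$, and no amenability is assumed. We first find a small tower. The lemma is an analogue of Popa's local quantisation \cite{Ppa1994} and of Amitsur's lemma on locally dependent operators \cite{Amt1965}.

\begin{lemma}\label{local}
Let $E\subseteq P$ be a subcomodule of finite dimension $d>0$ and let $0<\eta<1$. There is a non-zero $x\in R$ with $\rk J(Ex)\ge(1-\eta)\,d\rk x$.
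\end{lemma}

\begin{proof}
Write $X=X(E)$ and $\iota=\iota_E$. By Lemma \ref{density}, $X=\sum_{i=1}^mR\iota c_i$ for some $c_i\in R$. Take a matrix subalgebra of size $r>md^2/\eta$, with matrix units $e_{ij}$, and put $p=e_{11}$. Then $\rk(Xp)=d/r$. For $x\in Rp$ let $\kappa(x)=\rk(Xp/R\iota x)$.

Given $x\in Rp$, choose an idempotent $f\in R$ with $f\iota x=\iota x$ and $\rk f\le d/r$. Since $\rk(f\iota R)\le\rk(fX)\le d^2/r$, there is an idempotent $q$ with $f\iota q=0$ and $\rk(1-q)\le d^2/r$. For $y\in qRp$ we have $f\iota(x+y)=\iota x$ and $(1-f)\iota(x+y)=\iota y$, so that
$$
R\iota(x+y)=R\iota x+R\iota y .
$$
The submodule $Y=\sum_iR\iota qc_i$ satisfies $X=Y+\sum_iX(1-q)c_i$, whence $\rk(X/Y)\le md^3/r$. The map $\xi\mapsto(\xi e_{j1})_j$ is an isomorphism $X\to(Xp)^r$, so the image of $Y$ in $(Xp/R\iota x)^r$ has rank at least $r\kappa(x)-md^3/r$. Therefore one of the $mr$ elements $y=qc_ie_{j1}$ satisfies
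$$
\kappa(x+y)\le\kappa(x)-\frac1m\Big(\kappa(x)-\frac{md^3}{r^2}\Big).
$$
It follows that $\inf\kappa\le md^3/r^2<\eta d/r$. Any $x\in Rp$ with $\kappa(x)<\eta d/r$ has $\rk J(Ex)>(1-\eta)d/r$ by \eqref{J}, and $0<\rk x\le1/r$.
\end{proof}

Next we show that a tower with a sufficiently central base is almost in general position with respect to given right ideals.

\begin{lemma}\label{position}
Let $V\subseteq H$ be a finite-dimensional subcoalgebra, $B\subseteq R$ a matrix subalgebra, $Z\subseteq R$ a finite-dimensional subspace and $\delta>0$. There is a matrix subalgebra $B_2\supseteq B$ such that, for every $p\in B_2^c$ and every subspace $Z'\subseteq Z$, the right ideal $J=J(\gamma(V)p)$ satisfies
$$
\rk(J+Z'R)\ge\rk J+(1-\rk J)\rk(Z'R)-\delta .
$$
\end{lemma}

\begin{proof}
Choose a matrix subalgebra $B_1$ and a linear map $s:Z\to B_1$ such that the elements $x-s(x)$, $x\in Z$, generate a right ideal $I$ of rank at most $\delta/3$. Let $z^1,\dots,z^d$ be a basis of $E=\gamma(V)$. Since $ER=P_V$ is a bimodule, for each matrix unit $b$ of $B_1$ we may write $bz^i=\sum_jz^jx_{bij}$ with $x_{bij}\in R$. Choose $B_2\supseteq B$ and $y_{bij}\in B_2$ with $d\sum\rk(x_{bij}-y_{bij})\le\delta/3$. For $p\in B_2^c$,
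$$
bz^ip=\sum_jz^jp\,y_{bij}+\sum_jz^j(x_{bij}-y_{bij})p .
$$
So $B_1J\subseteq J+\sum J(E(x_{bij}-y_{bij}))$, and $\rk(B_1J)\le\rk J+\delta/3$ by \eqref{J}.

Write $B_1J=fR$ and $s(Z')R=gR$, with idempotents $f\in B_1^c$ and $g\in B_1$. Since $Z'R+I=gR+I$, we have $\rk g\ge\rk(Z'R)-\delta/3$ and $\rk(J+Z'R)\ge\rk(fR+gR)-2\delta/3$. Finally, by (R3),
\[
\rk(fR+gR)=1-(1-\rk f)(1-\rk g)\ge\rk J+(1-\rk J)\rk g .\qedhere
\]
\end{proof}

\begin{theorem}\label{rokhlin}
Let $V\subseteq H$ be a subcoalgebra of finite dimension $d>0$ and $B\subseteq R$ a matrix subalgebra. There are idempotents $p\in B^c$ of rank $1/d$ for which $\rk J(\gamma(V)p)$ is arbitrarily close to $1$.
\end{theorem}

\begin{proof}
Put $E=\gamma(V)$ and $J_p=J(Ep)$. Fix $0<\eta<1/2$ and call an idempotent $p$ \emph{good} if $\rk J_p\ge(1-2\eta)d\rk p$. Let $s(B)$ be the supremum of $d\rk p$ over good $p\in B^c$, and let $s$ be the infimum of $s(B)$ over all matrix subalgebras. It suffices to show that $s\ge1$. Indeed, every $B^c$ then contains a good $p$ with $1-\eta<d\rk p\le(1-2\eta)^{-1}$. Enlarging or shrinking it within $B^c$ to rank $1/d$ gives, by \eqref{J},
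$$
\rk J_p\ge(1-\eta)(1-2\eta)-\frac{2\eta}{1-2\eta},
$$
and $\eta$ is arbitrary.

Suppose that $s<1$. Choose $\delta>0$ with $3\delta\le\eta(1-s-\delta)$, and a matrix subalgebra $B$ with $s(B)<s+\delta$. Let $n$ be its size and $e_{ij}$ its matrix units. The subcomodule $F=EBe_{11}$ has dimension $dn$, and multiplication
\begin{equation}\label{basis}
F\otimes e_{11}R\longrightarrow P_V
\end{equation}
is bijective. Take $B_2\supseteq B$ from Lemma \ref{position} with $Z=F^\flat$, and a good $q\in B_2^c$ with $d\rk q>s-\delta$.

Consider the right ideals $pB^c\supseteq qB^c$ with $p\in B^c$ good. By (R2), the closure of the union of a chain of these is another, so there is a maximal one $pB^c$. Since $s-\delta<d\rk q\le d\rk p<s+\delta$, \eqref{J} gives
$$
\rk J_q\le s+\delta,\qquad \rk J_p\le\rk J_q+2\delta .
$$

Let $e\in R$ be an idempotent with $J_p=(1-e)R$, and let $U=\{z\in F:ez=0\}$, a subcomodule. As $eJ(U)=0$, we have $J_q+J(U)\subseteq J_p$. Lemma \ref{position} with $Z'=U^\flat$ gives $(1-s-\delta)\rk J(U)\le3\delta$. Hence $J(U)=gR$ for an idempotent $g$ of rank at most $\eta$. Now $UR\subseteq gP_V$ has rank at most $\eta d$, and by \eqref{basis} its rank is $\dim U/n$. Therefore
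$$
\dim(eF)=dn-\dim U\ge(1-\eta)dn .
$$
By Lemma \ref{local}, there is $x\in R$ with $\rk(eJ(Fx))\ge(1-2\eta)dn\rk x>0$.

By (R3), $Be_{11}xR=p'R$ for an idempotent $p'\in B^c$. It satisfies $\rk p'\le n\rk x$ and $J_{p'}=J(Fx)$. Let $p''\in B^c$ be an idempotent generating $pB^c+p'B^c$. Then
$$
\rk J_{p''}=\rk J_p+\rk(eJ_{p'})\ge(1-2\eta)\,d\,(\rk p+\rk p') .
$$
So $p''$ is good and $J_{p''}\ne J_p$, contradicting maximality.
\end{proof}

\section{Model actions}

\begin{definition}
$H$ is amenable if, for every finite-dimensional subspace $K\subseteq H$ and every $\delta>0$, there is a non-zero finite-dimensional subcoalgebra $W$ with $\dim(W+KW)\le(1+\delta)\dim W$.
\end{definition}

For cocommutative $H$ this is Bartholdi's definition \cite{Brt2026}, which he shows to be equivalent to amenability of the underlying algebra. It holds for finite-dimensional Hopf algebras and for group algebras of amenable groups. It also holds when finitely generated subalgebras of $H$ have subexponential growth: enlarge $K$ to a subcoalgebra containing $1$ and take $W=K^n$ for a suitable $n$. This covers the examples in the introduction.

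Our first model is an infinite tensor product, as in the analytic constructions of \cite{Ocn1985,Vas2005}.

\begin{proposition}\label{model}
Suppose that $H$ is residually finite-dimensional as an algebra, or that $H$ is amenable and is a domain or a group algebra. Then $R$ has a free $H$-extension.
\end{proposition}

\begin{proof}
\emph{Step 1: approximate representations.} Let $K$ be a subcoalgebra with finite basis $h^1,\dots,h^m$. Call a linear map $\pi:H\to\End(W)$, with $0<\dim W<\infty$, \emph{$c$-faithful on $K$} if
$$
\rk\Big(\sum_ja_j\otimes\pi(h^j)\Big)\ge c\max_j\rk a_j
$$
for all square matrices $a_j$ of a common size. If $\pi$ induces an injection $K\otimes W_0\to W$ for a subspace $W_0\subseteq W$, this holds with $c=\dim W_0/\dim W$. We claim that there is $c(K)>0$ such that, for every finite-dimensional subcoalgebra $L\supseteq K$ and $0<\delta<1/2$, some $c(K)$-faithful $\pi$ satisfies
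$$
\pi(1)=1,\qquad\rk(\pi(hg)-\pi(h)\pi(g))\le\delta\qquad(h,g\in L).
$$

In the residually finite-dimensional case, take the regular representation of a finite-dimensional quotient into which $K$ embeds. In the amenable case, choose a subcoalgebra $W$ such that $W_1=\{w\in W:Lw\subseteq W\}$ has dimension at least $(1-\delta)\dim W$. Let $\pi(h)$ be left multiplication by $h$ followed by a fixed projection $H\to W$. For $h,g\in L$, the operator $\pi(hg)-\pi(h)\pi(g)$ vanishes on $W_1$. It remains to find $W_0$.

For a group algebra, $K$ and $W_1$ are spanned by group elements. A maximal set of group elements $g\in W_1$ with independent translates $Kg$ spans a subspace $W_0$ of dimension at least $\dim W_1/m^2$. For a domain, replace $\pi$ by a multiple so that $\dim W_1\ge2m^2$, and take $W_0\subseteq W_1$ maximal with $K\otimes W_0\to W$ injective. Amitsur's lemma \cite[Lemma 1]{Amt1965} says that if the values of $m$ operators at each vector are dependent modulo a fixed subspace of dimension $s$, then some non-trivial combination has image of dimension at most $s+m^2$. Non-zero elements of $K$ are injective on $W_1$, so $\dim W_1\le m\dim W_0+m^2$ and $\dim W_0\ge\dim W_1/2m$. This proves the claim.

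\emph{Step 2: invertibility.} At the cost of halving $c(K)$, we may take $\pi$ convolution invertible. Let $L'$ be a finite-dimensional subcoalgebra containing $1$, $L$ and $L^2$, and start with a $\pi$ whose multiplicative defect on $L'+S(L')$ is very small. In the convolution algebra $\Hom(L',\End(W))$ we have $\pi*(\pi S)=1-\zeta$, where the values of $\zeta$ have rank as small as we wish. Finite-dimensional algebras have stable range one, so $\pi+\zeta*\mu$ is invertible for some $\mu$. Multiply it by the inverse of its value at $1$. The result differs from $\pi$ on $L'$ by arbitrarily small rank. It extends to an invertible map on $H$, because units lift along surjections of finite-dimensional algebras.

\emph{Step 3: the extension.} Exhaust $H$ by finite-dimensional subcoalgebras $K_1\subseteq K_2\subseteq\cdots$. We can now choose invertible unital maps $\pi_n:H\to B_n$, each of the form $\mathrm{diag}(\pi,\epsilon):H\to\End(W\oplus W)$, such that
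$$
\tau_n(h,g)=\pi_n(h_1)\pi_n(g_1)\pi_n^{-1}(h_2g_2)-\epsilon(hg)
$$
has rank at most $2^{-n}$ for $h,g\in K_n$. We also arrange that, for each $j$, the map $\pi$ is $c(K_j)$-faithful on $K_j$ for infinitely many $n$. Realise $R$ using the chain $A_n=B_1\otimes\cdots\otimes B_n$, and put $\Pi_n=\pi_1*\cdots*\pi_n$. Define
$$
h\cdot x=\lim_n\Pi_n(h_1)x\Pi_n^{-1}(h_2),\qquad\sigma_n(h,g)=\Pi_n(h_1)\Pi_n(g_1)\Pi_n^{-1}(h_2g_2).
$$
The limit exists because the maps involved are uniformly Lipschitz in $x$ and eventually constant on each $A_j$. Also
$$
(\sigma_n-\sigma_{n-1})(h,g)=\Pi_{n-1}(h_1)\Pi_{n-1}(g_1)\tau_n(h_2,g_2)\Pi_{n-1}^{-1}(h_3g_3).
$$
So the $\sigma_n$ converge pointwise to some $\sigma$, and their inverses converge as well, since $\sigma_n^{-1}-\sigma_j^{-1}=\sigma_n^{-1}*(\sigma_j-\sigma_n)*\sigma_j^{-1}$. The measuring, twisted module and cocycle identities \cite[\S7.1]{Mnt1993} hold for each $n$, and hence in the limit. This gives an $H$-extension $R\#_\sigma H$.

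\emph{Step 4: freeness.} Let $K$ be one of the $K_n$, with basis $h^1,\dots,h^m$, and let $c=c(K)$. Suppose that $T_j\in R\otimes R^{op}$, acting on $R$ by two-sided multiplication, satisfy $\sum_jT_j(h^j\cdot x)=0$ for all $x$. The algebra $R\otimes R^{op}$ is simple, so it embeds in the completion of $\bigcup_nA_n\otimes A_n^{op}$ and inherits a rank function. Given $\delta>0$, approximate the tensor factors of the $T_j$ to get $T_j'\in A_{n-1}\otimes A_{n-1}^{op}=\End(A_{n-1})$ with
$$
\rk(T_j-T_j')\le\delta,\qquad\rk\Big(\sum_jT_j'(h^j\cdot x)\Big)\le\delta\quad(x\in R).
$$
Increasing $n$, we may assume that $\pi_n=\mathrm{diag}(\pi,\epsilon)$ with $\pi$ $c$-faithful on $K$. Let $y\in B_n$ be the block matrix unit in position $(1,2)$. For $x\in A_{n-1}$ and $h\in K$,
$$
h\cdot(x\otimes y)=\Pi_{n-1}(h_1)x\Pi_{n-1}^{-1}(h_3)\otimes\pi(h_2)y .
$$
Thus $h^j\cdot(x\otimes y)=\sum_lM_{jl}(x)\otimes\pi(h^l)y$ for a matrix $M$ over $\End(A_{n-1})$ determined by $\Pi_{n-1}$. A right inverse of $M$ is obtained by interchanging $\Pi_{n-1}$ and $\Pi_{n-1}^{-1}$. Put $T_l''=\sum_jT_j'M_{jl}$. Faithfulness gives $\rk T_l''(x)\le2\delta/c$ for all $x\in A_{n-1}$.

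By the Flanders--Meshulam theorem \cite{Msh1985}, valid over any field, a linear space of $r\times r$ matrices of ordinary rank at most $s$ has dimension at most $rs$. Applied to the image of $T_l''$, this gives $\rk T_l''\le2\delta/c$. Hence $\rk T_j\le\delta+2m\delta/c$. As $\delta$ is arbitrary, $T_j=0$.
\end{proof}

We turn to finite dimensions. Let a Hopf algebra $L$ of dimension $d$ act on $A=\bigcup_nA_n$. Right multiplication on $A\rtimes L$ gives a homomorphism $A\to M_d(A)$, from which $\rk(h\cdot x)\le d\rk x$. So the action extends to $R$. On $P=R\rtimes L$, the rank of the right $R$-module $zP$ defines a rank function
\begin{equation}\label{rankP}
z\mapsto\rk(zP)/d,
\end{equation}
which lies between $|z|/d$ and $|z|$. Thus, if $A\rtimes L$ is also an increasing union of matrix algebras, $P$ is its rank completion. We need a criterion for outerness to survive completion.

\begin{lemma}\label{compact}
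Suppose that each $A_n$ is $L$-stable, that $\dim A_{n+1}/\dim A_n$ is bounded, and that $A_{n+1}'\cap(A_n\rtimes L)=k$ for all $n$. Then the action on $R$ is outer.
\end{lemma}

\begin{proof}
Let $z\in R'\cap P$ and $\delta>0$, and choose $w\in A_n\rtimes L$ with $|z-w|\le\delta$. The commutant of $A_n$ in $A_n\rtimes L$ has a basis $g^1=1,g^2,\dots,g^d$, which is a right basis of $A_n\rtimes L$ over $A_n$ and hence of $P$ over $R$. Write $w=\sum_ig^ia_i$ with $a_i\in A_n$. Let $C=A_n'\cap A_{n+1}$, a matrix algebra of bounded size $s$. For $x\in C$ we have $[g^i,x]=\sum_jg^jc_{ji}(x)$ with $c_{ji}(x)\in C$. Since $|[w,x]|\le2\delta$, each $\sum_ic_{ji}(x)a_i$ has rank at most $2\delta$. So, for each matrix entry functional $f$ on $C$,
$$
\rk\Big(\sum_{i\ge2}f(c_{ji}(x))\,a_i\Big)\le2s\delta .
$$
By hypothesis, no non-trivial combination of $g^2,\dots,g^d$ commutes with $C$. The coefficient vectors above therefore span $k^{d-1}$, and $\rk a_i\le2ds\delta$ for $i\ge2$. Thus $z$ is within $(1+2d^2s)\delta$ of $R$. It follows that $z\in R$, and so $z\in k$.
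\end{proof}

Let $1<\dim H<\infty$. As in \cite{DeKdy2015}, put $H^i=H^*$ for even $i$ and $H^i=H$ for odd $i$, and let $H^{[i,j]}=H^i\rtimes\cdots\rtimes H^j$. Infinite intervals denote the corresponding unions. We recall the following from \cite[\S2, Proposition 3, Theorems 8 and 11]{DeKdy2015}. The algebras $H^i$ and $H^j$ commute if $|i-j|\ge2$. Those $H^{[i,j]}$ with an even number of factors are matrix algebras. The subalgebras $H^{(-\infty,j]}$ and $H^{[j+2,\infty)}$ are each other's commutants. Lastly, the \emph{derived pair}
$$
H^{(-\infty,-1]}\otimes H^{[2,\infty)}\subseteq H^{(-\infty,\infty)}
$$
has trivial relative commutant and is the crossed product by the adjoint action of a copy of $D(H)^{cop}$ inside $H^{[0,2]}$, where $D(H)$ is the Drinfeld double.

\begin{proposition}\label{chains}
The action of $H=H^1$ on the completion of $H^{(-\infty,0]}$ and the action of $D(H)^{cop}$ on the completion of $H^{(-\infty,-1]}\otimes H^{[2,\infty)}$ are outer.
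\end{proposition}

\begin{proof}
Take $A_n=H^{[1-2n,0]}$ in the first case and $A_n=H^{[-2n,-1]}\otimes H^{[2,2n+1]}$ in the second. These are stable, with crossed products $H^{[1-2n,1]}$ and $H^{[-2n,2n+1]}$. An element of the crossed product commutes with every factor $H^i$ of $A$ lying outside $A_{n+1}$. If it also commutes with $A_{n+1}$, it commutes with $A$ and is a scalar. So Lemma \ref{compact} applies.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $H$ be an amenable Hopf algebra over an arbitrary field.
\begin{enumerate}
\item Any two free $H$-extensions of $R$ are isomorphic. In particular, any two free actions of $H$ on $R$ are cocycle conjugate.
\item Every free $H$-extension of $R$ is the crossed product by an action. A free action exists if $H$ is residually finite-dimensional, a domain or a group algebra.
\item If $H$ is finite-dimensional, it has exactly one outer action on $R$ up to conjugacy. For $H\ne k$ this is its action on the completion of $H^{(-\infty,0]}$.
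\end{enumerate}
\end{theorem}

The plan is as follows. In an ultrapower, Theorem \ref{rokhlin} gives exact towers. Using towers of almost invariant shape, we show that any two morphisms into a free extension are approximately conjugate, and then that morphisms exist. An intertwining argument produces an isomorphism. In finite dimensions, a rank count removes the cocycle.

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. For an $H$-extension $P$, let $P^\omega$ consist of the sequences $(z^n)$ contained in some $P_V$, modulo those with $\lim_\omega|z^n|=0$. By \eqref{norm}, this is a comodule algebra with cleaving map $\lambda$. Its coinvariants form the rank ultrapower $R^\omega$, a regular algebra with rank function $\lim_\omega\rk$. Units and idempotents of $R^\omega$ lift to sequences of the same kind, and idempotents of equal rank are equivalent. The notation of \S3 and formulae \eqref{norm}--\eqref{J} apply to $P^\omega$, with ranks computed as limits.

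We shall use that every homomorphism $\theta:R\to R^\omega$ is conjugate to the inclusion. Indeed, $\theta$ preserves rank, so its restriction to each $A_n$ is conjugate to the inclusion. A diagonal choice gives one unit that works for all $n$, and hence for $R$ by continuity.

\begin{lemma}\label{tower}
Let $P$ be free, $V\ne0$ a finite-dimensional subcoalgebra and $G\subseteq R^\omega$ a finite set. There is an idempotent $p\in R^\omega$, commuting with $R$ and $G$, such that
$$
V\otimes pP^\omega\longrightarrow P^\omega,\qquad v\otimes z\mapsto\gamma(v)z
$$
is bijective. For a subcoalgebra $W\subseteq V$, the image of $W\otimes pP^\omega$ is $e_WP^\omega$ for an idempotent $e_W\in R^\omega$ of rank $\dim W/\dim V$.
\end{lemma}

\begin{proof}
Choose matrix subalgebras $B_n\supseteq A_n$ approximating the $n$-th terms of the elements of $G$ to within $1/n$. Theorem \ref{rokhlin} gives $p_n\in B_n^c$ of rank $1/\dim V$ with $\rk J(\gamma(V)p_n)\to1$. Then $p=(p_n)$ commutes with $R$ and $G$.

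Let $X$ be the bimodule of colinear maps $V\to P^\omega$. Both $R^\omega\gamma p$ and $Xp$ have rank $1$, so $x\mapsto x\gamma p$ is an isomorphism $R^\omega\to Xp$. Since $\xi(v)=\xi(v_1)^\flat\lambda(v_2)$ and $\lambda$ is convolution invertible, \eqref{flat} shows that $v\otimes z\mapsto(\xi\mapsto\xi(v)z)$ identifies $V\otimes P^\omega$ with the left $R^\omega$-linear maps $X\to P^\omega$. Those vanishing on $X(1-p)$ correspond to $V\otimes pP^\omega$. So the map of the lemma is obtained by applying $\Hom(-,P^\omega)$ to the isomorphism $R^\omega\to Xp$. Finally, restriction $Xp\to X(W)p$ is onto, so $\rk J(\gamma(W)p)=\dim W\cdot\rk p$ by \eqref{J}.
\end{proof}

In the next two propositions $H$ is amenable, $P$ is a free $H$-extension of $R$, and $Q$ is any $H$-extension of $R$. Write $\gamma'$ for the map $\gamma$ of $Q$. Fix finite sets $F_1\subseteq F_2\subseteq\cdots$ whose union spans $\gamma'(H)\bigcup_nA_n$. This span meets each $Q_K$ in a dense subspace. Conjugation always means conjugation by a unit of $R$ or $R^\omega$; it preserves $|\cdot|$.

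\begin{proposition}\label{uniqueness}
Let $\phi,\psi:Q\to P^\omega$ be morphisms, $K$ a finite-dimensional subcoalgebra and $\delta>0$. There is a unit $t\in R^\omega$ with $|t\phi(a)t^{-1}-\psi(a)|\le\delta$ for all $a\in Q_K$.
\end{proposition}

\begin{proof}
We may assume that $1\in K$ and, after conjugating, that $\phi$ and $\psi$ restrict to the inclusion on $R$. Choose a subcoalgebra $W\neq0$ such that $V=KW$ has $\dim W\ge(1-\delta)\dim V$. A morphism takes a cleaving map to a cleaving map. So $\gamma$, $\phi\gamma'$ and $\psi\gamma'$ each take a basis of $V$ to a right $R^\omega$-basis of $P^\omega_V$, and likewise for $W$. Take $p$ as in Lemma \ref{tower}, commuting with the entries of all the transition matrices. Then the two maps $V\otimes pP^\omega\to P^\omega$ given by
$$
\Omega_\phi(v\otimes z)=\phi(\gamma'(v))z,\qquad\Omega_\psi(v\otimes z)=\psi(\gamma'(v))z
$$
are bijective and take $W\otimes pP^\omega$ onto $e_WP^\omega$. They are right $P^\omega$-linear, and colinear for the tensor product coaction. Hence $\Omega_\psi\Omega_\phi^{-1}$ is left multiplication by a unit $t\in R^\omega$.

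Since $R$ commutes with $p$, we get $t\phi(b)p=\psi(b)p$ for all $b\in Q_V=\gamma'(V)R$. For $a\in Q_K$ and $b\in Q_W$, both $b$ and $ab$ lie in $Q_V$, so
$$
t\phi(a)\phi(b)p=\psi(a)\psi(b)p=\psi(a)t\phi(b)p .
$$
Thus $(t\phi(a)-\psi(a)t)e_W=0$, and $\rk e_W\ge1-\delta$.
\end{proof}

\begin{proposition}\label{existence}
There is a morphism $Q\to P$.
\end{proposition}

\begin{proof}
Let $K\ni1$ be a finite-dimensional subcoalgebra and $\delta>0$. Choose a subcoalgebra $W\neq0$ such that $V=K^3W$ has $\dim W\ge(1-\delta)\dim V$, and take $p$ from Lemma \ref{tower}. Then
$$
\Omega:Q_V\otimes_RpP^\omega\longrightarrow P^\omega,\qquad\gamma'(v)\otimes z\mapsto\gamma(v)z
$$
is a colinear right $P^\omega$-linear bijection. It transports the left action of $R$ to left multiplication through a homomorphism $R\to R^\omega$. Multiplying $\Omega$ on the left by a unit, and conjugating $e_W$ and $e_{KW}$ accordingly, we may assume that this homomorphism is the inclusion.

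For $a\in Q_{K^2}$, left multiplication $Q_{KW}\to Q_V$ is transported by $\Omega$ to a right $P^\omega$-linear map $T_a:e_{KW}P^\omega\to P^\omega$. Define a right $R$-linear map $\phi:Q_{K^2}\to P^\omega$ by
$$
\phi(\gamma'(h)x)=T_{\gamma'(h)}(e_{KW})\,x .
$$
It is colinear, because $\Omega^{-1}(e_{KW})$ is coinvariant. As $e_{KW}P^\omega$ is stable under left multiplication by $R$, we have $\phi(a)z=T_az$ for all $z\in e_{KW}P^\omega$. If $a,b\in Q_K$, then $T_be_W\in e_{KW}P^\omega$ and $T_aT_be_W=T_{ab}e_W$. Therefore
$$
|\phi(a)\phi(b)-\phi(ab)|\le\delta,\qquad|\phi(1)-1|\le\delta .
$$

By \eqref{flat}, $\phi\gamma'$ is represented by a sequence of colinear maps $K^2\to P$. Each extends colinearly to $H$, and so gives a colinear right $R$-linear map $Q\to P$. Letting $K$ grow and $\delta$ tend to $0$, we can select colinear right $R$-linear maps $\phi_n:Q\to P$ such that
$$
|\phi_n(a)\phi_n(b)-\phi_n(ab)|\to0,\qquad|\phi_n(1)-1|\to0
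$$
for $a,b\in\bigcup_jF_j$. The $\phi_n$ are contractive, so by \eqref{norm} this holds for all $a,b\in Q$. Every subsequence thus defines a morphism $Q\to P^\omega$.

For each $j$ there is $n_j$ such that any two of the $\phi_n$ with $n\ge n_j$ agree on $F_j$ to within $2^{-j}$ after a conjugation. Otherwise two subsequences would contradict Proposition \ref{uniqueness}. Take the $n_j$ increasing, and choose successively conjugates $\psi_j$ of $\phi_{n_j}$ with $|\psi_{j+1}(a)-\psi_j(a)|\le2^{-j}$ for $a\in F_j$. The $\psi_j$ are contractive and map each $Q_K$ into the complete space $P_K$. So they converge pointwise, and the limit is a morphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $P$ and $Q$ be free, and choose finite sets $G_n\subseteq P$ in the same way as $F_n\subseteq Q$. Proposition \ref{existence} gives morphisms $\phi_1:Q\to P$ and $\psi_0:P\to Q$. By Proposition \ref{uniqueness}, every endomorphism of $P$ or $Q$ has a conjugate as close as we wish to the identity on a given finite set. So we may choose alternately conjugates $\psi_n$ of $\psi_0$ and $\phi_{n+1}$ of $\phi_1$ with
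\begin{align*}
|\psi_n\phi_n(a)-a|&\le2^{-n}\qquad(a\in F_n\cup\psi_{n-1}(G_n)),\\
|\phi_{n+1}\psi_n(b)-b|&\le2^{-n}\qquad(b\in G_n\cup\phi_n(F_n)).
\end{align*}
For $a\in F_n$, both $\phi_n(a)$ and $\phi_{n+1}(a)$ are within $2^{-n}$ of $\phi_{n+1}\psi_n\phi_n(a)$. Hence the $\phi_n$ converge pointwise, and similarly so do the $\psi_n$. The limits are mutually inverse morphisms.

(2) Apply Proposition \ref{existence} to $Q=R\otimes H$. Restricting the resulting morphism to $H$ gives a cleaving map for $P$ which is an algebra map. The second assertion now follows from Proposition \ref{model}.

(3) We may assume that $H\ne k$. The action on the completion of $H^{(-\infty,0]}$ is outer by Proposition \ref{chains}. Let $P$ be its crossed product and $\lambda:H\to P$ the natural map. By (1) and Proposition \ref{outer}, any outer action is conjugate to the one defined by some colinear algebra map $\lambda':H\to P$. It suffices to conjugate $\lambda$ to $\lambda'$ by a unit of $R$.

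The algebra $P$ is the completion of $H^{(-\infty,1]}$, so it is isomorphic to $R$. By (R2) and \eqref{rankP}, finite right $P$-modules are classified by their rank over $R$. Let $H^+=\ker\epsilon$. The finite $P$-modules $P/\lambda(H^+)P$ and $P/\lambda'(H^+)P$ are both free over $R$ on the class of $1$, and so they are isomorphic. An isomorphism takes the class of $1$ to the class of a unit $t\in R$, and then $t\lambda(H^+)\subseteq\lambda'(H^+)P$.

Define $\chi:P\to R$ by $\chi(\lambda'(h)x)=\epsilon(h)x$. Its kernel is $\lambda'(H^+)P$, so $\chi(t\lambda(h))=\epsilon(h)t$. Every $z\in P$ equals $\lambda'(z_1)\chi(z_0)$. Taking $z=t\lambda(h)$ gives $t\lambda(h)=\lambda'(h)t$.
\end{proof}

We can now pass from the model of \cite{DeKdy2015} to arbitrary outer actions.

\begin{corollary}
Let $H$ act outerly on $R$, with $1<\dim H<\infty$.
\begin{enumerate}
\item If a finite-dimensional Hopf algebra $L$ acts outerly on $R$, the pairs $R\subseteq R\rtimes H$ and $R\subseteq R\rtimes L$ are isomorphic if and only if $H\cong L$.
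\item Each algebra $R_n$ in the tower $R\subseteq R\rtimes H\subseteq R\rtimes H\rtimes H^*\subseteq\cdots$ is isomorphic to $R$. Let $R_\infty$ be the rank completion of their union, and $N$ the closed subalgebra generated by the invariants $R^H$ and the commutants $R'\cap R_n$. Then $N\subseteq R_\infty$ is isomorphic to $R\subseteq R\rtimes D(H)^{cop}$, for the unique outer action of $D(H)^{cop}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), `only if' is \cite[Theorem 10]{DeKdy2015} and `if' is Theorem \ref{main}(3). In (2), we may take $R$ to be the completion of $H^{(-\infty,0]}$. By \eqref{rankP} and induction, $R_n$ is the completion of $H^{(-\infty,n]}$. In the same way $R$ is the crossed product of the completion of $H^{(-\infty,-1]}$ by $H^*$, so that completion is $R^H$. The bimodule $R_n$ is $(R\rtimes H)\otimes H^{[2,n]}$, with $H^{[2,n]}$ commuting with $R$, so outerness gives $R'\cap R_n=H^{[2,n]}$. Thus $N\subseteq R_\infty$ is the completion of the derived pair, and Proposition \ref{chains} applies.
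\end{proof}

Two classical cases are worth stating separately. The converse in (1) adapts an argument of Jones \cite{Jns1983}.

\begin{corollary}
\begin{enumerate}
\item A countable amenable group has, up to cocycle conjugacy, exactly one action on $R$ in which only the identity acts by an inner automorphism. In characteristic zero, no countable non-amenable group has this property.
\item In characteristic zero, any two $k$-linear outer derivations of $R$ are conjugate modulo inner derivations.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $\sum_gx_gg$ commutes with $R$, then by simplicity each non-zero $x_g$ is a unit, and $g$ acts by an inner automorphism. So the actions in question are the outer ones, and Proposition \ref{outer} and Theorem \ref{main} apply.

Suppose that $k$ has characteristic zero and that an infinite countable group $\Gamma$ has the uniqueness property. Let $\beta$ be the shift on the completion of $\bigotimes_\Gamma M_2(k)$, and $\beta'$ its completed tensor product with the trivial action on $\bigotimes_{\mathbb N}M_2(k)$. Both are outer: the copies of $e_{11}$ at distinct sites form an asymptotically central sequence, and each $g\ne1$ moves them by distance $1/2$. For $\beta'$ there are idempotents of rank $1/2$ in $R$ that commute asymptotically with every element of the crossed product. The same must then hold for $\beta$. Hence there are $x_n\in\bigotimes_\Gamma M_2(k)$ with $\rk x_n\to1/2$ and $\rk(\beta_g(x_n)-x_n)\to0$ for all $g$.

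Embed the countable field generated by their entries in $\mathbb C$, and let $q_n$ be the range projection of $x_n$ in the II$_1$ factor generated by $\bigotimes_\Gamma M_2(\mathbb C)$. The traces of the $q_n$ tend to $1/2$, and
$$
\|\beta_g(q_n)-q_n\|_2^2\le\rk(\beta_g(q_n)-q_n)\le2\rk(\beta_g(x_n)-x_n)\to0 .
$$
So the representation of $\Gamma$ on the orthogonal complement of the scalars has almost invariant unit vectors. It is a permutation representation with finite stabilisers, so $\Gamma$ is amenable.

(2) A derivation is an action of the pointed amenable Hopf algebra $k[t]$, with $t$ primitive. The commutant of $R$ in the crossed product is a subcomodule. If it is larger than $k$, it therefore contains an element $at+b$ with $a,b\in R$ and $a\ne0$. Then $a$ is central and the derivation is inner. So outer derivations give free actions, and cocycle conjugacy is the stated relation.
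\end{proof}

\begin{remark}
We have not shown that every amenable Hopf algebra has a free action on $R$; existence is proved only for the classes in Theorem \ref{main}(2). The necessity of amenability is proved only for groups in characteristic zero. It would be interesting to remove these restrictions, and to extend Theorem \ref{main}(3) to finite tensor categories.
\end{remark}

\end{document}
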